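# Splitting stable monoidal model categories unconditionally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that an idempotent of the unit splits a stable monoidal model category up to Quillen equivalence, provided two Bousfield localisations exist. We show that these localisations need not exist, but that the splitting always does. No properness, cofibrant generation or condition on the unit is needed. In the symmetric case the splitting is a single strong symmetric monoidal Quillen equivalence. We also show that every stable monoidal model category has a proper model on which all Bousfield localisations of its homotopy category are realised.

## 1. Introduction

Model categories have all small limits and colimits. Factorisations need not be functorial; Proposition 6.1 treats functoriality. Monoidal model categories are as in [Ho1, §4.2]. They need not be symmetric, and the unit $S$ need not be cofibrant.

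Let $\mathcal M$ be a stable model category. A triangulated subcategory $\mathcal T\subset\operatorname{Ho}\mathcal M$ is *Bousfield* if every $X$ lies in a triangle $X'\to X\to X''$ with $X'\in\mathcal T$ and $X''\in\mathcal T^\perp$. Write $L_{\mathcal T}\mathcal M$ for the model structure, if it exists, with the cofibrations of $\mathcal M$ and with weak equivalences the maps whose cone is in $\mathcal T$.

For $\mathcal T=\{X:E\wedge^LX=0\}$ we write $L_E\mathcal M$. Barnes defines $L_E\mathcal M$ by the underived product. When his structure exists it equals ours, since the cofibrations and the weak equivalences between cofibrant objects agree.

### Previous results

Let $\mathcal C$ be a stable monoidal model category and $e\in[S,S]$ an idempotent. Then $\operatorname{Ho}\mathcal C\simeq e\operatorname{Ho}\mathcal C\times(1-e)\operatorname{Ho}\mathcal C$. Barnes [Ba, Theorem 4.4] proves that
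$$\mathcal C\longrightarrow L_{eS}\mathcal C\times L_{(1-e)S}\mathcal C$$
is a Quillen equivalence, *assuming that both localisations exist*. The best results I know that bear on this assumption are the following.

* Localisations at sets of maps exist in left proper model categories that are cellular or combinatorial (Hirschhorn [Hi], Smith; see [Bw]). Barnes and Roitzheim [BR] refine this for proper, cofibrantly generated stable model categories.
* Without left properness, but with such smallness hypotheses, one obtains semi-model structures (Batanin–White [BW], Carmona [Ca]).
* The Bousfield–Friedlander method [BF, Bo] needs no smallness. Its versions assume properness [BC], or assume a point-set localisation functor and a pullback axiom [St], or yield only semi-model structures [Ca].
* For combinatorial symmetric $\mathcal C$ satisfying Muro's unit axiom, one can split the underlying $\infty$-category [Lu, §4.8.2] and rigidify by Nikolaus–Sagave [NS] and Arakawa [Ar, Theorem A]. This gives a zigzag of symmetric monoidal Quillen equivalences.

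### New results

In Theorems A–C, $\mathcal C$ is an arbitrary stable monoidal model category.

**Theorem A.** *For every idempotent $e\in[S,S]$ there are proper stable model categories $\mathcal C_e$, $\mathcal C_{1-e}$ and a left Quillen equivalence*
$$\mathcal C\longrightarrow\mathcal C_e\times\mathcal C_{1-e}$$
*inducing the splitting of $\operatorname{Ho}\mathcal C$. If $\mathcal C$ is symmetric, the factors are symmetric monoidal model categories and the equivalence is strong symmetric monoidal.*

*The same holds for every decomposition of $\operatorname{Ho}\mathcal C$ as a set-indexed product of triangulated categories. For the monoidal assertion, the kernels of the projections must be tensor ideals.*

**Theorem B.** *There is a left Quillen equivalence $F:\mathcal C\to\widehat{\mathcal C}$ such that $\widehat{\mathcal C}$ is proper, and $L_{\mathcal T}\widehat{\mathcal C}$ exists and is proper for every Bousfield subcategory $\mathcal T$. If $\mathcal C$ is symmetric, then $\widehat{\mathcal C}$ is a symmetric monoidal model category, $F$ is strong symmetric monoidal, and $L_{\mathcal T}\widehat{\mathcal C}$ is a symmetric monoidal model category whenever $\mathcal T$ is an ideal.*

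Often no replacement is needed. Call an object *acyclic* if it is weakly equivalent to $0$.

**Theorem C.** *The following are equivalent, and they hold if $S$ is fibrant.*

1. *$\mathcal C$ is right proper.*
2. *$\mathcal C$ is proper.*
3. *There are a cofibration $T\to D$ between cofibrant objects, with $D$ acyclic, and a weak equivalence $D/T\to S$.*

*In this case every $\mathcal C$-model category $\mathcal M$ is proper, and $L_{\mathcal T}\mathcal M$ exists for every Bousfield $\mathcal T$. In particular $L_{eS}\mathcal C$ and $L_{(1-e)S}\mathcal C$ exist.*

Taking $\mathcal C$ to be symmetric spectra or unbounded chain complexes shows that every spectral or dg model category is proper.

In general the replacement cannot be omitted.

**Theorem D.** *There is a combinatorial stable symmetric monoidal model category $\mathcal C$, with cofibrant unit and an idempotent $e\in[S,S]$, for which $L_{eS}\mathcal C$ does not exist.*

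Symmetry cannot be omitted from the monoidal assertion of Theorem A either. For a field $k$, complexes of bimodules over the $k$-algebra $k\times k$ have $[S,S]=k\times k$. Their homotopy category consists of $2\times2$ matrices of graded vector spaces. It has no nontrivial thick two-sided ideal, and hence no nontrivial monoidal splitting.

## 2. Preliminaries

In a stable model category a square is homotopy cartesian exactly when it is homotopy cocartesian. A pullback of fibrant objects along a fibration is homotopy cartesian, and dually.

We regard $\operatorname{hofib}$ as a functor from arrows to the homotopy category. There is a natural map $\operatorname{fib}(p)\to\operatorname{hofib}(p)$ from the strict fibre. It is invertible if $p$ is a fibration between fibrant objects.

We use two further standard facts. For the first, see [JT].

**Lemma 2.1.** *A cofibration is trivial if it lifts against all fibrations between fibrant objects. Dually, a fibration is trivial if all cofibrations between cofibrant objects lift against it.*

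*Proof.* Map the cofibration by weak equivalences to a fibration between fibrant objects. Choose a lift and apply two-out-of-six. ∎

**Lemma 2.2.** *Let $\mathcal T,\mathcal L$ be triangulated subcategories with $[\mathcal T,\mathcal L]=0$. The objects $X$ lying in a triangle $X'\to X\to X''$ with $X'\in\mathcal T$ and $X''\in\mathcal L$ form a triangulated subcategory $\mathcal T*\mathcal L$. It is closed under coproducts if $\mathcal T$ and $\mathcal L$ are. If it is everything, then $\mathcal T={}^\perp\mathcal L$ and $\mathcal L=\mathcal T^\perp$.*

*Proof.* By orthogonality, a map $X\to Y$ is compatible with some map $X'\to Y'$. The $3\times3$ lemma then gives a triangle for its cone. Coproducts of triangles are triangles. If $X\in{}^\perp\mathcal L$, then $X''\in\mathcal L\cap{}^\perp\mathcal L=0$, and dually. ∎

## 3. A localisation theorem

**Definition 3.1.** A *cone datum* on a stable model category $\mathcal N$ consists of left Quillen endofunctors $T,D$ and natural maps
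$$T\longrightarrow D\xrightarrow{\ \delta\ }\mathrm{id}$$
with zero composite, such that:

* **(D1)** for every (trivial) cofibration $A\to B$, the map $DA\amalg_{TA}TB\to DB$ is a (trivial) cofibration;
* **(D2)** $DX$ is acyclic for cofibrant $X$.

Put $\Lambda=D/T$, and let $\lambda:\Lambda\to\mathrm{id}$ be induced by $\delta$. The functor $\Lambda$ is left Quillen, because $\Lambda A\to\Lambda B$ is a pushout of the map in (D1).

**Theorem 3.2.** *Let $\mathcal T\subset\operatorname{Ho}\mathcal N$ be Bousfield, and let $W$ be the class of maps with cone in $\mathcal T$. Suppose $\mathcal N$ has a cone datum with $\lambda_X\in W$ for all cofibrant $X$.*

*Then $L_{\mathcal T}\mathcal N$ exists, is stable and proper, and has homotopy category $\operatorname{Ho}\mathcal N/\mathcal T$. The datum is a cone datum on $L_{\mathcal T}\mathcal N$. If $\mathcal N$ is a monoidal model category and $\mathcal T$ is a two-sided ideal, then $L_{\mathcal T}\mathcal N$ is a monoidal model category.*

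*Proof.* Call the objects of $\mathcal T^\perp$ *local*. A *local fibration* will mean a fibration between fibrant local objects. A map in $W$ between local objects is a weak equivalence. The class $W$ consists of the maps inverted in $\mathcal Q=\operatorname{Ho}\mathcal N/\mathcal T$.

Denote right adjoints and mates by stars. For fibrant $X$, adjunction shows that $D^*X\to T^*X$ is a fibration with fibre $\Lambda^*X$, and that $D^*X$ is acyclic. If $X$ is also local, then $[A,X]\to[\Lambda A,X]$ is bijective for all cofibrant $A$. Hence
$$\lambda^*:X\to\Lambda^*X\ \text{ is a weak equivalence for fibrant local }X.\tag{1}$$

**Step 1. Every commutative square maps, objectwise by maps in $W$, to a commutative square of fibrant local objects.**

For a map $g:\Gamma\to X$ of fibrant objects, put
$$Z(g)=D^*X\times_{T^*X}T^*\Gamma,\qquad \eta=(\delta^*,0):X\to Z(g).$$
This is natural in $g$. The object $Z(g)$ is fibrant and is a homotopy fibre of $T^*g$. So $Z$ sends a homotopy cartesian square of fibrant objects, viewed as a map of arrows, to a weak equivalence.

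Suppose that $\Gamma\in\mathcal T$ and that the cone of $g$ is local. Choose a weak equivalence of arrows $\tilde g\to g$, where $\tilde g:\tilde\Gamma\to\tilde X$ is a cofibration between cofibrant and fibrant objects. Let $L$ be a fibrant replacement of $\tilde X/\tilde\Gamma$. The square $\tilde g\to(0\to L)$ is homotopy cartesian. We obtain a commutative diagram
$$\begin{array}{ccccc}
X&\xleftarrow{\ \sim\ }&\tilde X&\longrightarrow&L\\
\downarrow{\scriptstyle\eta}&&\downarrow&&\downarrow{\scriptstyle\lambda^*}\\
Z(g)&\xleftarrow{\ \sim\ }&Z(\tilde g)&\xrightarrow{\ \sim\ }&\Lambda^*L.
\end{array}$$
Here $L$ is local and $\tilde X\to L$ is in $W$. By (1), $Z(g)$ is local and $\eta\in W$.

It remains to choose $g$ compatibly over $J=[1]\times[1]$. In $\operatorname{Ho}(\mathcal N^J)$, let $\mathcal T_J$ consist of the diagrams with values in $\mathcal T$, and $\mathcal L_J$ of those with local values. The left adjoint $F_j$ of evaluation at $j$ sends $A$ to the diagram with value $A$ at all $i\ge j$ and $0$ elsewhere.

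Enumerate $J$ compatibly with its order, and successively cone off the counits $F_jX_j\to X$. This builds any $X$ by finitely many triangles from objects $F_jA$, with each $A$ in the triangulated subcategory generated by the values of $X$. Thus $[\mathcal T_J,\mathcal L_J]=0$. Each $F_jA$ lies in $\mathcal T_J*\mathcal L_J$, so every diagram does, by Lemma 2.2.

Now replace the given square by an objectwise fibrant one $X$. Represent $X'\to X$ by an objectwise fibration of diagrams $g:\Gamma\to X$. Then $\eta:X\to Z(g)$ is as required.

**Step 2. Cofibrations in $W$ lift against local fibrations.**

This uses the idea of [St, Lemma 2.3]. Consider a square from such a cofibration $i:A\to B$ to a local fibration $p:X\to Y$. Apply Step 1 and denote the new square by primes. After Reedy fibrant replacement, we may assume that $p'$ is a fibration. The maps $i'$, $X\to X'$ and $Y\to Y'$ are in $W$ and join local objects, so they are weak equivalences.

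Factor $i'$ as a trivial cofibration $A'\to M$ followed by a trivial fibration $M\to B'$. Lift $i$ against $M\to B'$, and lift $A'\to M$ against $p'$. The composite $B\to M\to X'$ gives a map $B\to Y\times_{Y'}X'$ under $A$ and over $Y$.

In the model category of objects under $A$ and over $Y$, the object $B$ is cofibrant, and $X\to Y\times_{Y'}X'$ is a weak equivalence between fibrant objects. So there is a map $B\to X$ in that category. This is the lift.

**Step 3. For every fibration $p:X\to Y$, the map $\operatorname{fib}(p)\to\operatorname{hofib}(p)$ is a split epimorphism in $\mathcal Q$.**

First let $Y$ be acyclic, so that $\operatorname{hofib}(p)\cong X$. Choose a cofibrant replacement $c:G\to X$ and put $u=c\,\delta_G:DG\to X$. This map vanishes on $TG$. Factor
$$(pu,0):DG\amalg_{TG}DG\longrightarrow Y$$
as a cofibration to an object $M$ followed by a weak equivalence. Both inclusions $i_0,i_1:DG\to M$ are trivial cofibrations, since $DG$ and $M$ are acyclic. Choose $h:M\to X$ over $Y$ with $hi_0=u$.

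Collapsing $TG$ gives trivial cofibrations $\bar\imath_0,\bar\imath_1:\Lambda G\to M/TG$ and a map $\bar h:M/TG\to X$. Since $\bar h\bar\imath_0=c\lambda_G$ is in $W$, so is $\bar h\bar\imath_1$. But $p\bar h\bar\imath_1=0$, so $\bar h\bar\imath_1$ factors through $\operatorname{fib}(p)$. This proves the claim for acyclic $Y$.

In general, choose a cofibration $G\to G'$ between cofibrant objects with a weak equivalence of arrows to $p$. Put $V=DG\amalg_{TG}TG'$. Collapsing $TG'$ and applying $\lambda$ gives maps of arrows
$$(V\to DG')\longrightarrow(\Lambda G\to\Lambda G')\longrightarrow(G\to G')\longrightarrow p.$$
The first is a pushout of cofibrant objects along a cofibration, so it induces an isomorphism on homotopy fibres. The other two induce isomorphisms on homotopy fibres in $\mathcal Q$, by the five lemma.

The composite factors through the pullback $p'$ of $p$ to $DG'$. Hence $\operatorname{hofib}(p')\to\operatorname{hofib}(p)$ is a split epimorphism in $\mathcal Q$. Since $DG'$ is acyclic and $\operatorname{fib}(p')=\operatorname{fib}(p)$, the first case finishes the step.

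**Step 4. The pullback of a map in $W$ along a fibration between fibrant objects is in $W$.**

Let $p':X'\to Y'$ be such a fibration. Let $p:X\to Y$ be its pullback along a map $Y\to Y'$ in $W$. The composite
$$\operatorname{fib}(p)\to\operatorname{hofib}(p)\to\operatorname{hofib}(p')$$
is invertible. In $\mathcal Q$ its first map is therefore a split monomorphism, and by Step 3 an isomorphism. So the second map is invertible in $\mathcal Q$ too. By the five lemma, $X\to X'$ is in $W$.

**Step 5. The model structure exists and is right proper.**

We argue as in [BF, Bo]. Define $W$-fibrations by lifting against the cofibrations in $W$. By the retract argument, the $W$-fibrations in $W$ are exactly the original trivial fibrations. Only one factorisation remains to be constructed.

Given $f:X\to Y$, use Step 1 and a factorisation to map $f$, by maps in $W$, to a local fibration $X'\to Y'$. By Step 2, $Y\times_{Y'}X'\to Y$ is a $W$-fibration. By Step 4, $X\to Y\times_{Y'}X'$ is in $W$. Factor the latter map as a cofibration followed by a trivial fibration. This gives the required factorisation of $f$.

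The homotopy category is $\mathcal Q$. The quotient functor is a left derived functor and so commutes with suspension. Thus $L_{\mathcal T}\mathcal N$ is stable.

In any model category, a weak equivalence $w:Y\to Y'$ induces a Quillen equivalence of slice categories exactly when its pullbacks along fibrations are weak equivalences (see [Re]). By Step 4, this holds in $L_{\mathcal T}\mathcal N$ when $Y'$ is fibrant. For general $Y'$, compose with a fibrant replacement and use two-out-of-three for Quillen equivalences. So $L_{\mathcal T}\mathcal N$ is right proper.

**Step 6. The datum descends, and $L_{\mathcal T}\mathcal N$ is left proper.**

By Step 1 and factorisation, every object admits a cofibration in $W$ to a local object. A $W$-fibrant object is a retract of the target, hence local. With Step 2, this shows that the fibrations between fibrant objects of $L_{\mathcal T}\mathcal N$ are exactly the local fibrations.

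For fibrant local $X$, the object $D^*X$ is acyclic and $\Lambda^*X$ is local. So $T^*X$ is local too. For a local fibration $p:X\to Y$, it follows that $T^*p$, $D^*p$ and $D^*X\to D^*Y\times_{T^*Y}T^*X$ are local fibrations. By adjunction and Lemma 2.1, $(T,D)$ is a cone datum on $L_{\mathcal T}\mathcal N$.

By adjunction again, $(T^*,D^*)$ is a cone datum on $(L_{\mathcal T}\mathcal N)^{\mathrm{op}}$. By (1), it satisfies the hypothesis of the theorem for the zero subcategory. Steps 1–5 show that this opposite category is right proper.

**Step 7. The monoidal assertion.**

Let $i$ be a cofibration in $W$ and $p$ a local fibration. Write $\square$ for the pushout product.

If $j$ is a cofibration between cofibrant objects, the pullback-hom of $j$ and $p$ is a local fibration, because $\mathcal T$ is an ideal. So $i\square j$ lifts against $p$. Equivalently, $j$ lifts against the pullback-hom of $i$ and $p$. That map is a fibration of $\mathcal N$, so it is a trivial fibration by Lemma 2.1.

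Thus $i\square j$ lifts against $p$ for *every* cofibration $j$. Lemma 2.1 in $L_{\mathcal T}\mathcal N$ gives $i\square j\in W$. The same argument treats $j\square i$. The unit axiom is inherited from $\mathcal N$. ∎

## 4. Proof of Theorem C

Suppose $\mathcal C$ is right proper or $S$ is fibrant. Choose a fibration $p:E\to S$ with $E$ acyclic. In either case the square $(\operatorname{fib}(p)\to E)\to(0\to S)$ is homotopy cartesian. Choose a cofibration $T\to D$ between cofibrant objects with a weak equivalence to the arrow $\operatorname{fib}(p)\to E$. By stability, $D/T\to S$ is a weak equivalence. So (3) holds.

Assume (3), and let $\mathcal M$ be a $\mathcal C$-model category in the sense of [Ho1, §4.2]. It is pointed, since $S\to0$ induces a map from its terminal object to its initial object. It is stable, since its suspension is the derived tensor with the invertible object $\Sigma S$.

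The functors $T\wedge-$ and $D\wedge-$ form a cone datum on $\mathcal M$, by the pushout product axiom. By the unit axiom, $\lambda$ is a weak equivalence on cofibrant objects. So Theorem 3.2 applies to every Bousfield $\mathcal T$. The case $\mathcal T=0$ says that $\mathcal M$ is proper. Taking $\mathcal M=\mathcal C$ gives (2), which implies (1). ∎

## 5. Adjoining a cone datum

Let $\mathcal C$ be arbitrary. Choose a cofibrant replacement $Q\to S$ and a cofibration $Q\to P$ with $P$ acyclic. Put $K=P/Q$, and write $K^n$ for its $n$-th smash power. The functor $K\wedge^L-$ is the suspension of $\operatorname{Ho}\mathcal C$, hence an equivalence.

We pass to $K$-spectra, as in [Ho2]. In general we use sequential spectra. For symmetric $\mathcal C$ we need a substitute for symmetric spectra, because we have no model structure on $\Sigma_n$-objects in $\mathcal C$. We remove the group actions by introducing total orders, as is done for shuffle operads [DK]. A simplicial direction, treated much as in [RSS], makes the choice of order contractible.

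### 5.1 Graded objects

We construct a monoidal category $\mathcal A=\prod_{n\ge0}\mathcal A_n$ with a model structure satisfying the pushout product axiom. We also construct a monoid $R$ in $\mathcal A$ such that $R_0$ is the unit and $R_n$ is cofibrant for $n>0$.

**Sequential case.** Put $\mathcal A_n=\mathcal C$, with $(X\otimes Y)_n=\coprod_{a+b=n}X_a\wedge Y_b$ and $R_n=K^n$.

**Symmetric case.** Let $\mathbb B_n$ be the following category. An object $(U,\sigma)$ is an $n$-element set with a tuple $\sigma=(\sigma_0,\dots,\sigma_k)$ of total orders, for some $k\ge0$. A morphism to $(U',(\sigma'_0,\dots,\sigma'_l))$ is a monotone map $\theta:[l]\to[k]$ with a bijection $U\to U'$ carrying each $\sigma_{\theta(i)}$ to $\sigma'_i$.

The isomorphism classes of objects are the simplices of $B\Sigma_n=E\Sigma_n/\Sigma_n$. The category $\mathbb B_n$ is equivalent to the opposite of the category of simplices of $B\Sigma_n$, which is a Reedy category. Give $\mathcal A_n=\operatorname{Fun}(\mathbb B_n,\mathcal C)$ the Reedy model structure. Define
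$$(X\otimes Y)(U,\sigma)=\coprod_{V\subset U}X(V,\sigma|_V)\wedge Y(U\smallsetminus V,\sigma|_{U\smallsetminus V}).$$
This is a symmetric monoidal structure, whose unit is the constant diagram $S$ in degree $0$. It is closed: $X\otimes-$ is a composite of a restriction, an objectwise smash product with a fixed diagram, and a left Kan extension, each of which has a right adjoint.

Set-valued functors on $\mathbb B_n$ are simplicial sets $Z$ over $B\Sigma_n$. The same formula defines their product. Writing $Z\cdot A$ for the objectwise copower of $A\in\mathcal C$, we have
$$(Z\cdot A)\otimes(Z'\cdot A')=(Z\otimes Z')\cdot(A\wedge A').$$
An order on $V\sqcup V'$ consists of orders on $V$ and $V'$ together with a shuffle. So for $Z,Z'$ in degrees $n,m$ there is a natural isomorphism of simplicial sets
$$Z\otimes Z'\cong Z\times Z'\times E_{n,m}.\tag{2}$$
Here the $k$-simplices of $E_{n,m}$ are all $(k+1)$-tuples of $(n,m)$-shuffles. Thus $E_{n,m}$ is contractible.

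We recall two facts of Reedy theory [RV].

* If $a$ is a monomorphism over $B\Sigma_n$ and $i$ is a (trivial) cofibration of $\mathcal C$, then $a\square i$ is a Reedy (trivial) cofibration.
* Every Reedy (trivial) cofibration is a countable composite of pushouts of coproducts of such maps, with $a$ of the form $\partial\Delta^k\to\Delta^k$.

We have $(a\square i)\square(a'\square i')=(a\square a')\square(i\square i')$, and $a\square a'$ is a monomorphism. The pushout product axiom for $\mathcal A$ follows.

Put $R(U,\sigma)=K^{\wedge U}$. This is a commutative monoid, and all its structure maps as a diagram are isomorphisms. By the Eilenberg–Zilber lemma, each latching category is empty or has an initial object. So each latching map of $R_n$ is either $0\to K^n$ or an isomorphism. Hence $R_n$ is cofibrant for $n>0$.

### 5.2 Modules

In either case, let $\mathcal N$ be the category of left $R$-modules.

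**Lemma 5.1.** *$\mathcal N$ is a stable model category, with weak equivalences and fibrations created in $\mathcal A$. Its (trivial) cofibrations are the retracts of countable composites of pushouts of maps $R\otimes i$, with $i$ a (trivial) cofibration of $\mathcal A$. They are (trivial) cofibrations in $\mathcal A$. In the symmetric case, $\mathcal N$ is a symmetric monoidal model category.*

*Proof.* Limits and colimits are created in $\mathcal A$. The map $R\otimes i=i\amalg(R_{>0}\otimes i)$ is a (trivial) cofibration of $\mathcal A$ if $i$ is. So the composites in the statement are too.

To factor $X\to Y$, start with $X^{-1}=X$. Factor $(X^{n-1})_n\to Y_n$ in $\mathcal A_n$ as $q_ni_n$, using either of the two factorisations. Form $X^n$ by pushing out $X^{n-1}$ along $R\otimes i_n$. This changes nothing below degree $n$, and turns the map to $Y$ in degree $n$ into $q_n$. Passing to the colimit gives both factorisations. The lifting axioms and the description of the cofibrations follow by adjunction and the retract argument.

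Cofibrations and fibrations are objectwise such in $\mathcal C$, and weak equivalences, limits and colimits are objectwise. So homotopy cartesian and cocartesian squares are detected objectwise. They therefore coincide, and $\mathcal N$ is stable.

In the symmetric case, the pushout product axiom for $\otimes_R$ follows from $(R\otimes i)\square(R\otimes j)=R\otimes(i\square j)$. The map $R\wedge Q\to R$ is a cofibrant replacement, and the unit axiom holds objectwise. ∎

Let $\mathrm{ev}_n:\mathcal N\to\mathcal C$ be evaluation in degree $n$. In the symmetric case we evaluate at the unique vertex $v_n$ of $B\Sigma_n$. The functor $\mathrm{ev}_n$ preserves weak equivalences, and its left adjoint $G_n$ is left Quillen. Explicitly, $G_nA=R\otimes(v_n\cdot A)$ in the symmetric case. In the sequential case $G_nA=R\otimes A[n]$, where $A[n]$ is $A$ placed in degree $n$.

Put $F=G_0$, so that $\mathrm{ev}_nFA=K^n\wedge A$. In the symmetric case $F$ is a strong symmetric monoidal left Quillen functor.

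### 5.3 Stable equivalences

Since $\mathrm{ev}_0F=\mathrm{id}$, the derived functor of $F$ is fully faithful. Its essential image $\mathcal L$ is therefore *localising*, that is, triangulated and closed under coproducts.

In the rest of Section 5, $A,A',B$ denote cofibrant objects of $\mathcal C$. Let $\mathcal T_0$ be the localising subcategory generated by the cones of the following maps:

* the counits $\mu_n:G_n(K^n\wedge A)\to FA$;
* in the symmetric case, the vertex inclusions $G_nA\to R\otimes(\Delta^k\cdot A)$, for all simplices $\Delta^k\to B\Sigma_n$.

Let $W_0$ be the class of maps with cone in $\mathcal T_0$. Call the objects $R\otimes(\Delta^k\cdot A)$ *cells*. In the sequential case the cells are the objects $G_nA$.

**Lemma 5.2.** *The cells generate $\operatorname{Ho}\mathcal N$ as a localising subcategory. The subcategory $\mathcal T_0$ is Bousfield and equals ${}^\perp\mathcal L$. The functor $F$ induces an equivalence $\operatorname{Ho}\mathcal C\to\operatorname{Ho}\mathcal N/\mathcal T_0$.*

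*Proof.* By Lemma 5.1, every object has a cofibrant replacement with a countable filtration by cofibrations whose quotients are $R\otimes X$, with $X$ cofibrant in $\mathcal A$. The colimit is a homotopy colimit, so these objects $R\otimes X$ generate. In the sequential case they are coproducts of cells.

In the symmetric case, filter $X$ by skeleta. The quotients are coproducts of cofibres of maps $\partial\Delta^k\cdot A\to\Delta^k\cdot A$. By induction on $k$, their free modules are finitely built from cells. This proves the first claim.

The map induced by $\mu_n$ on $[-,FB]$ is the bijection
$$K^n\wedge-:[A,B]\to[K^n\wedge A,K^n\wedge B].$$
Vertex inclusions also induce bijections, because the diagram $(FB)_n$ consists of isomorphisms. As $\mathcal L$ is closed under shifts, $[\mathcal T_0,\mathcal L]=0$.

Every $A$ is isomorphic in $\operatorname{Ho}\mathcal C$ to some $K^n\wedge A'$. So every cell is joined to an object of $\mathcal L$ by a zigzag in $W_0$. By Lemma 2.2, the localising subcategory $\mathcal T_0*\mathcal L$ contains all cells, and hence everything. The remaining claims follow from that lemma. ∎

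**Proposition 5.3.** *$\mathcal N$ has a cone datum with $\lambda_X\in W_0$ for cofibrant $X$. In the symmetric case, $\mathcal T_0$ is an ideal.*

### 5.4 Proof of Proposition 5.3 in the symmetric case

We first show that a weak equivalence $Z\to Z'$ over $B\Sigma_n$ induces a map
$$R\otimes(Z\cdot A)\longrightarrow R\otimes(Z'\cdot A)\tag{3}$$
in $W_0$.

Let $Y$ be a Reedy fibrant replacement of $(FB)_n$. All its structure maps are weak equivalences. Let $Y^Z\in\mathcal C$ be the value at $Y$ of the right adjoint of $A\mapsto Z\cdot A$. Then $[R\otimes(Z\cdot A),FB]=[A,Y^Z]$. The functor $Z\mapsto Y^Z$ takes colimits to limits, monomorphisms to fibrations, and vertex inclusions of simplices to trivial fibrations.

A horn of $\Delta^k$ at a vertex $v$ is built from $v$ by pushouts of lower-dimensional horn inclusions. By induction and two-out-of-three, horn inclusions go to trivial fibrations. Hence all anodyne maps do. By Ken Brown's lemma, weak equivalences go to weak equivalences. Since $\mathcal T_0={}^\perp\mathcal L$, the map (3) is in $W_0$.

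By (2), tensoring a map (3) with a cell gives another map of the form (3). As the cells generate, the maps (3) stay in $W_0$ after tensoring with any cofibrant object.

To prove the same for $\mu_n$, it therefore suffices to tensor with the objects $G_m(K^m\wedge A')$. Consider
$$\begin{aligned}
G_{n+m}(K^{n+m}\wedge A\wedge A')&\longrightarrow G_n(K^n\wedge A)\otimes_RG_m(K^m\wedge A')\\
&\xrightarrow{\mu_n\otimes1}FA\otimes_RG_m(K^m\wedge A')\xrightarrow{1\otimes\mu_m}F(A\wedge A').
\end{aligned}$$
The first map includes the concatenation vertex in the contractible simplicial set $v_n\otimes v_m$, so it has the form (3). The last map is isomorphic to $\mu_m$ for $A\wedge A'$. The composite is $\mu_{n+m}$. Hence $\mu_n\otimes1\in W_0$, and $\mathcal T_0$ is an ideal.

Now let $T\to D$ be $G_1(Q\wedge Q)\to G_1(P\wedge Q)$. It is a cofibration between cofibrant objects, and $D$ is acyclic. There is a map
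$$D/T=G_1(K\wedge Q)\xrightarrow{\mu_1}FQ\xrightarrow{\ \sim\ }R.$$
So $T\otimes_R-$ and $D\otimes_R-$ form a cone datum. Since $\mathcal T_0$ is an ideal, the unit axiom gives $\lambda_X\in W_0$ for cofibrant $X$. ∎

### 5.5 Proof of Proposition 5.3 in the sequential case

We construct $T$ and $D$ as $R$-bimodules. Write $\langle A\rangle_n=R\otimes A[n]\otimes R$ for the free bimodule. Choose a cylinder $Q\vee Q\xrightarrow{c}I\xrightarrow{\sim}Q$ with $c$ a cofibration.

Given objects $A_1,A_2$ and maps $K\wedge A_1\leftarrow A_2\to A_1\wedge K$, define $\mathsf B(A_1,A_2)$ as the pushout of bimodules
$$\langle A_1\rangle_1\longleftarrow\langle A_2\wedge(Q\vee Q)\rangle_2\longrightarrow\langle A_2\wedge I\rangle_2.$$
The left map uses $Q\to S$ and the two given maps into $(\langle A_1\rangle_1)_2=(K\wedge A_1)\vee(A_1\wedge K)$.

Let $j_1:Q\to P$ be our cofibration, and write $j_2=j_1\square j_1:\partial\to P\wedge P$. The projections from $P\wedge P$ to $K\wedge P$ and $P\wedge K$ restrict to maps from $\partial$ to $K\wedge Q$ and $Q\wedge K$. Put
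$$T=\mathsf B(Q,\partial),\qquad D=\mathsf B(P,P\wedge P).$$
Then $D/T=\mathsf B(K,K^2)$, formed with identity maps. Multiplication and $I\to S$ give a bimodule map $D/T\to R$.

The map $T\to D$ is a pushout of $\langle j_1\rangle_1$ followed by a pushout of $\langle j_2\square c\rangle_2$. Likewise $0\to T$ is built from two free maps on cofibrations, and $0\to D$ from two free maps on trivial cofibrations.

The pushout product over $R$ of $\langle j\rangle_n$ with a module map $i$ is $R\otimes(j[n]\square i)$. By Lemma 5.1, this is a cofibration if $i$ and $j$ are, and it is trivial if either is. Hence $T\otimes_R-$ and $D\otimes_R-$ form a cone datum.

The cofibrant objects $X$ with $\lambda_X\in W_0$ span a localising subcategory. So it suffices to treat $X=G_mA$, for which $\Lambda X=(D/T)\otimes A[m]$.

We have $(D/T)_0=0$. For $r\ge1$, the object $(D/T)_r$ consists of $r$ copies of $K^r$ joined in a chain by $r-1$ cylinders. The ends of these cylinders are attached by weak equivalences of cofibrant objects. Thus $(D/T)_r\to K^r$ is a weak equivalence of cofibrant objects.

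Consequently $\lambda_X$ is a weak equivalence followed by
$$R_{>0}\otimes A[m]=G_{m+1}(K\wedge A)\longrightarrow G_mA.$$
On $[-,FB]$ this induces the bijection $[A,K^m\wedge B]\to[K\wedge A,K^{m+1}\wedge B]$. So it lies in $W_0$, by Lemma 5.2. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem B.** Use the symmetric construction if $\mathcal C$ is symmetric, and the sequential one otherwise. By Proposition 5.3 and Theorem 3.2,
$$\widehat{\mathcal C}=L_{\mathcal T_0}\mathcal N$$
is a proper stable model category. In the symmetric case it is a symmetric monoidal model category. By Lemma 5.2, $F:\mathcal C\to\widehat{\mathcal C}$ is a Quillen equivalence.

The cone datum descends to $\widehat{\mathcal C}$, where $\lambda$ is a weak equivalence on cofibrant objects. So Theorem 3.2 applies to every Bousfield subcategory of $\operatorname{Ho}\widehat{\mathcal C}$. ∎

**Proof of Theorem A.** Suppose $\operatorname{Ho}\widehat{\mathcal C}\simeq\operatorname{Ho}\mathcal C\simeq\prod_i\mathcal D_i$. The kernel $\mathcal T_i$ of the $i$-th projection is Bousfield, with quotient $\mathcal D_i$. Put $\mathcal C_i=L_{\mathcal T_i}\widehat{\mathcal C}$.

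The functor $A\mapsto(FA)_i$ from $\mathcal C$ to $\prod_i\mathcal C_i$ is left Quillen, with right adjoint $(X_i)\mapsto\prod_i\mathrm{ev}_0X_i$. Its derived functor is the given equivalence. The monoidal assertion follows from Theorem B.

For an idempotent $e$, the two kernels are those of $eS\wedge^L-$ and $(1-e)S\wedge^L-$. They are ideals when $\mathcal C$ is symmetric. ∎

The splitting by an idempotent also holds under the convention that model categories have functorial factorisations.

**Proposition 6.1.** *If $\mathcal C$ has functorial factorisations, so do $\widehat{\mathcal C}$, $\mathcal C_e$ and $\mathcal C_{1-e}$. Under the conditions of Theorem C, so does $L_{eS}\mathcal C$.*

*Proof.* Each of these categories is $L_{\mathcal T}\mathcal M$ as in Theorem 3.2, with $\mathcal M=\mathcal N$ or $\mathcal M=\mathcal C$. The factorisations of $\mathcal M$ are functorial, by construction in the first case.

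In each case $\mathcal T$ is generated as a localising subcategory by objects $c\wedge A$. Here $A$ runs over the cofibrant objects of $\mathcal C$, and $c$ over a set of cofibrant objects of $\mathcal M$. For $\mathcal T_0$, take the cones of the maps listed in §5.3 with $A=Q$. To localise at $e$, include $F((1-e)S)$ if $\mathcal M=\mathcal N$, and use $(1-e)S$ alone if $\mathcal M=\mathcal C$.

Let $H_c$ be right adjoint to $c\wedge-:\mathcal C\to\mathcal M$. Its derived functor preserves coproducts. Indeed, it is either the fibre of a map between shifted evaluation functors, or a summand of $\mathrm{ev}_0$ or of the identity.

Make all the following choices functorially. For fibrant $X$, let $X_0\to X$ be a trivial fibration from a cofibrant object. Obtain $X_{m+1}$ by fibrantly replacing the mapping cone of
$$\coprod_c c\wedge(H_cX_m)^{\mathrm{cof}}\longrightarrow X_m.$$
Each $X_m\to X_{m+1}$ is a cofibration in $W$ on which every derived $H_c$ vanishes. So a fibrant replacement $L$ of $\operatorname{colim}X_m$ is local, and $X_0\to L$ is in $W$.

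Let $\Gamma X$ be the pullback to $X_0$ of a fibration from an acyclic object to $L$. Then $X\to Z(\Gamma X\to X)$ is a natural map in $W$ to a fibrant local object. Precomposed with fibrant replacement, it gives a functorial version of Step 1. The factorisation of Step 5 is then functorial. ∎

## 7. Proof of Theorem D

Let $k$ be a field and $A=k\times k$, with idempotents $e_1,e_2$. All complexes are unbounded.

**The category.** An object $X$ of $\mathcal C$ consists of:

* a pointed set $P$ and a $k$-vector space $H$;
* complexes $X_p$ of $k$-vector spaces for $p\in P$, with an $A$-module structure on $X_*$;
* chain maps $H\otimes X_p\to e_2X_*$, written $t\otimes x\mapsto tx$, with $t(e_2x)=0$ for $x\in X_*$.

A morphism $X\to Y$ consists of a pointed map $f:P\to P^Y$, a linear map $h:H\to H^Y$, and chain maps $\varphi_p:X_p\to Y_{f(p)}$. We require that $\varphi_*$ be $A$-linear and that $\varphi(tx)=h(t)\varphi(x)$.

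These are the models of a finite limit theory, so $\mathcal C$ is locally presentable. It is pointed. Define $U:\mathcal C\to\mathrm{Ch}(A)$ by
$$UX=X_*\oplus\bigoplus_{p\ne*}A\otimes X_p.$$

**The model structure.** We use the method of bifibrations [Ro]. The fibre of $\mathcal C$ over $(P,H)$ is the category of complexes of modules over a small $k$-linear category. Give it the projective model structure.

Pullback along $(f,h)$ is given by $((f,h)^*Y)_p=Y_{f(p)}$. It is right Quillen, with left adjoint $(f,h)_!$. If $h$ is invertible, $(f,h)_!$ sums the $X_p$ over the fibres of $f$, replacing $X_p$ by $A\otimes X_p$ when $p\neq*$ and $f(p)=*$. In that case $U$ inverts $X\to(f,h)_!X$.

Call a map

* a weak equivalence if $U$ sends it to a quasi-isomorphism;
* a cofibration if $h$ is invertible and $(f,h)_!X\to Y$ is a cofibration in the fibre;
* a fibration if $f$ is bijective and all $\varphi_p$ are surjective.

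These classes are closed under retracts. A cofibration or fibration is a weak equivalence exactly when its associated map in the fibre is one. To factor a map, factor $(f,1)_!X\to(1,h)^*Y$ in the fibre. A lifting problem has a unique solution on the data $(P,H)$, and then becomes a lifting problem in a fibre. So this is a model structure.

Let $\mathcal C_0$ be the full subcategory on which $H=0$. It is closed under colimits and contains all cofibrant objects. A map in $\mathcal C_0$ is a cofibration exactly when $U$ sends it to a monomorphism.

The model structure is cofibrantly generated by maps in $\mathcal C_0$. Bijectivity of $f$ is detected by $*\to S^0$ and $S^0\vee S^0\to S^0$, with zero complexes. The conditions on the $\varphi_p$ are detected by the usual generators of $\mathrm{Ch}(k)$, placed at the non-base point of $S^0$. Thus $\mathcal C$ is combinatorial.

Let $\iota:\mathrm{Ch}(A)\to\mathcal C$ be the inclusion of the objects with $P=*$ and $H=0$. It is left Quillen, with right adjoint $Y\mapsto Y_*$. Fibrant objects have $P=*$, hence $UY=Y_*$. So $\iota$ is a Quillen equivalence, and $\mathcal C$ is stable.

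**The monoidal structure.** An $n$-ary map $(X^1,\dots,X^n)\to Y$ consists of:

* a pointed map $f:P^1\wedge\dots\wedge P^n\to P^Y$;
* pointed maps $h^i:\bigwedge_{j\ne i}P^j\to\operatorname{Hom}_k(H^i,H^Y)$;
* chain maps $\varphi:X^1_{p_1}\otimes\dots\otimes X^n_{p_n}\to Y_{f(p_1,\dots,p_n)}$.

We require that $\varphi$ be $A$-linear in the $i$-th variable when $p_i=*$, and that
$$\varphi(\dots,tx_i,\dots)=h^i\big((p_j)_{j\ne i}\big)(t)\;\varphi(\dots,x_i,\dots).$$
Under substitution these maps form a symmetric multicategory.

This multicategory is closed. The pointed set of $\underline{\operatorname{Hom}}(X,Y)$ is the set of pairs $(f,h)$, based at the zero pair. Its complex at $(f,h)$ is the Hom complex from $X$ to $(f,h)^*Y$ in the fibre, and $A$ acts at the base point through $Y_*$. Its vector space consists of the pointed maps $s:P\to H^Y$, acting by $(s\varphi)(x)=s(p)\varphi(x)$ for $x\in X_p$. Currying identifies $(n+1)$-ary maps to $Y$ having last input $X$ with $n$-ary maps to $\underline{\operatorname{Hom}}(X,Y)$.

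Universal $n$-ary maps exist, by generators and relations. Closedness makes them stable under composition. So $\mathcal C$ is closed symmetric monoidal. Its unit $S\in\mathcal C_0$ is $k$ placed at the non-base point of $S^0$. It is cofibrant, and $US=A$, so $[S,S]=A$.

For $X,Y\in\mathcal C_0$, the product $X\wedge Y$ lies in $\mathcal C_0$ and has pointed set $P^X\wedge P^Y$. Its complex at a non-base point $(p,q)$ is $X_p\otimes Y_q$. At the base point it is
$$(X_*\otimes_AY_*)\oplus\bigoplus_{q\ne*}(X_*\otimes Y_q)\oplus\bigoplus_{p\ne*}(X_p\otimes Y_*).$$
Thus $U:\mathcal C_0\to\mathrm{Ch}(A)$ is strong monoidal. It preserves colimits, being left adjoint to $\iota:\mathrm{Ch}(A)\to\mathcal C_0$. It also preserves and detects cofibrations and weak equivalences. The pushout product axiom therefore holds for the generators, and hence in $\mathcal C$.

**The localisation does not exist.** Take $e=e_2$. For cofibrant $X$ we have $U(eS\wedge X)\simeq e_2UX$. If $L_{eS}\mathcal C$ existed, it would have the same trivial fibrations as $\mathcal C$. By cofibrant replacement, its weak equivalences would then be the maps that $e_2U$ sends to quasi-isomorphisms. In particular $0\to\iota(Ae_1)$ would be a trivial cofibration.

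Let $X$ have $P=*$, $H=k$ and $X_*=0$. The coproduct $Y=X\vee\iota(Ae_1)$ has $e_1Y_*=k$ and $e_2Y_*=H\otimes k=k$. So $e_2U$ sends $X\to Y$ to $0\to k$, which is not a quasi-isomorphism. But $X\to Y$ is a pushout of $0\to\iota(Ae_1)$, a contradiction. ∎
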